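\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Elliptic Units and the Lang--Schertz Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our aim is to decide when a ray class field of an imaginary quadratic field $K$ is generated by one Siegel--Ramachandra invariant. Lang and Schertz conjectured that this is always so, and it has been known under restrictions on the modulus $\ff$. We show that every nonzero power of the invariant generates the ray class field over $K$, with exactly one family of exceptions: $\ff$ is a non-principal ideal with $\ff^2=(6)$. In that case the invariant generates a subfield of index two.

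The proof is a study of the ray class characters whose Euler factors at the primes dividing $\ff$ do not vanish at $s=0$. As a further application, we disprove, for every $K$, Schertz's conjecture that the norms of the invariants generate all finite abelian extensions.
\end{abstract}

\maketitle

\section{Introduction}
Complex multiplication provides generators of the ray class fields of an imaginary quadratic field, but the classical ones are complicated. We determine exactly when the simplest elliptic unit is enough.

We recall the conjecture in Section~\ref{sec:conj} and state our results in Section~\ref{sec:results}. Section~\ref{sec:earlier} compares them with what was known, and Section~\ref{sec:method} gives an overview of the method.

\subsection{The conjecture of Lang and Schertz}\label{sec:conj}
For $(a_1,a_2)\in\Q^2\setminus\Z^2$, the Siegel function on the upper half plane is
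\[
g_{(a_1,a_2)}(\tau)=-q^{(a_1^2-a_1+1/6)/2}\,e^{\pi i a_2(a_1-1)}(1-y)\prod_{j\ge1}(1-q^jy)(1-q^jy^{-1}),
\]
where $q=e^{2\pi i\tau}$ and $y=e^{2\pi i(a_1\tau+a_2)}$.

Let $K\subset\C$ be an imaginary quadratic field with ring of integers $\cO$ and discriminant $d$. Let $\ff\ne\cO$ be a nonzero ideal of $\cO$, and let $N$ be the least positive integer in $\ff$. We write $\Cl(\ff)$ for the ray class group and $K_\ff$ for the ray class field modulo $\ff$. Given $C\in\Cl(\ff)$, take an integral ideal $\fc\in C$ and write
\[
\ff\fc^{-1}=\Z\omega_1+\Z\omega_2,\qquad \mathrm{Im}(\omega_1/\omega_2)>0,\qquad 1=a_1\omega_1+a_2\omega_2 .
\]
The \emph{Siegel--Ramachandra invariant} is
\[
g_\ff(C)=g_{(a_1,a_2)}(\omega_1/\omega_2)^{12N}.
\]
It is independent of the choices and lies in $K_\ff^\times$. It plays the role for $K$ that $1-\zeta_N$ plays for $\Q$.

Ramachandra \cite[Theorem 10]{Ra} constructed a generator of $K_\ff$ over $K$ as a product of many such invariants and values of the discriminant function. Lang \cite[p.~292]{La} and Schertz \cite[p.~386]{Sc1} conjectured that a single invariant $g_\ff(C)$ generates $K_\ff$ over $K$, or at least over the Hilbert class field (see \cite[Section 1]{Sh}). Schertz further conjectured that the norms of the invariants generate all finite abelian extensions of $K$ (\cite[Conjecture 6.8.3]{Sc2}, see also \cite{KY2}).

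\subsection{Our theorem on ray class fields}\label{sec:results}
Let us call $\ff$ \emph{exceptional} if $\ff^2=(6)$ and $\ff$ is not principal. Such an ideal exists if and only if $12\mid d$ and $d\ne-24$, and then it is unique. The first example occurs in $\Q(\sqrt{-21})$.

\begin{thm}\label{thm:main}
Let $K$ and $\ff$ be as above. Let $C\in\Cl(\ff)$ and let $n$ be a nonzero integer.
\begin{enumerate}
\item If $\ff$ is not exceptional, then $K(g_\ff(C)^n)=K_\ff$.
\item If $\ff$ is exceptional, then $K_\ff$ is the Hilbert class field, and $K(g_\ff(C)^n)$ is its subfield of index two fixed by the ideal class of $\ff$.
\end{enumerate}
\end{thm}

Thus the conjecture over the Hilbert class field is true for all $K$ and $\ff$. The conjecture over $K$ is true whenever $\ff$ is the conductor of $K_\ff/K$. For general moduli it fails for infinitely many $K$, and for exactly one modulus in each of them.

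The conjecture on norms is false, however the modulus is chosen.

\begin{thm}\label{thm:norm}
For every $K$ there are infinitely many biquadratic extensions $L/K$ with the following property: for every $\ff$ with $L\subset K_\ff$ and every $C\in\Cl(\ff)$, the norm $\Nm_{K_\ff/L}\,g_\ff(C)$ is a root of unity in $K$.
\end{thm}

\subsection{Earlier results}\label{sec:earlier}
For a prime $\fp\mid\ff$, let $\ff_\fp$ be the exact power of $\fp$ dividing $\ff$, and set $U_\fp=(\cO/\ff_\fp)^\times$.

Schertz \cite[Theorem 3]{Sc1} treated conductors $\ff$ that are prime powers or satisfy conditions on the exponents of the groups $U_\fp$. Shin \cite[Section 3]{Sh} proved that $g_\ff(C)$ is a generator when $[K_\ff:K]>2\sum_{\fp\mid\ff}[K_{\ff/\ff_\fp}:K]$.

The closest result to ours is that of Koo and Yoon \cite[Theorem 4.6]{KY1}. They obtain $K(g_\ff(C)^n)=K_\ff$ under two assumptions. One is that every prime dividing $\ff$ ramifies in $K_\ff$. The other is that $\sum 1/|U_\fp|\le1/2$, the sum being over those $\fp$ for which the image of $\cO^\times$ has index at most two in $U_\fp$. This leaves out, for example, every modulus exactly divisible by a prime of norm $2$, and every modulus exactly divisible by a prime of norm $3$ and by another prime of norm $3$ or $5$.

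For $\ff=(N)$ and $d\le-7$, generators given by values of Siegel functions are found in Jung--Koo--Shin \cite{JKS}. The parallel problem for the Weber function, known as Sugawara's conjecture, was solved by Morton \cite{Mo}.

\subsection{Characters and Euler factors}\label{sec:method}
As in \cite{Ra}, \cite{Sc1}, \cite{Sh} and \cite{KY1}, we use Kronecker's limit formula to reduce to a question on characters. Given $\sigma\ne1$ in $\Cl(\ff)$, one needs a character $\chi$ with $\chi(\sigma)\ne1$ for which none of the Euler factors $1-\chi(\fp)$, $\fp\mid\ff$, vanishes. The device of correcting $\chi$ by characters ramified at a single prime also appears in \cite[Section 4]{KY1}.

The arguments of \cite{Sh} and \cite{KY1} produce a character ramified at every prime dividing $\ff$. In general there are too few of these. For instance, suppose that $3$ splits and that $\ff=3\fq$ with $\fq$ of norm $5$. Then such characters generate a subgroup of index four in the character group.

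We therefore allow $\chi$ to be unramified at some primes $\fp$, and require instead that $\chi(\fp)\ne1$. If no suitable $\chi$ exists, then a certain character group is covered by a few cosets. This forces primes of norm $2$ or $3$ to have very small order in a ray class group, and we can list all the cases where that happens. No machine computation is used.

\subsection{Organization}
Section~\ref{sec:cover} contains the group theory that we need. In Section~\ref{sec:adm} we reformulate the problem as a statement on characters (Theorem~\ref{thm:char}). Section~\ref{sec:small} collects facts on primes of norm $2$ and $3$. Theorem~\ref{thm:char} is proved in Sections~\ref{sec:pivot} and~\ref{sec:nopivot}. In Section~\ref{sec:appl} we deduce Theorems~\ref{thm:main} and~\ref{thm:norm}. The proof of Theorem~\ref{thm:norm} uses only Section~\ref{sec:limit}.

\section{Generalities on coverings by cosets}\label{sec:cover}
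The lemma below is a form, for cosets, of Scorza's classical observation on groups that are unions of three subgroups \cite{Sco}.

\begin{defn}
A tuple $(m_1,\dots,m_s)$ of integers with $0\le s\le2$ is \emph{sparse} if $m_j\ge3$ for all $j$ and the tuple is neither $(3,3)$ nor $(4,4)$.
\end{defn}

A subtuple of a sparse tuple is sparse. For cosets $B\subset A$ of subgroups of a finite abelian group, we call $|A|/|B|$ the index of $B$ in $A$.

\begin{lem}\label{lem:cover}
Let $A$ be a coset in a finite abelian group. Let $B_1,\dots,B_s\subset A$ be cosets whose indices form a sparse tuple, and let $B\subsetneq A$ be one more coset. Then $A\ne B\cup B_1\cup\dots\cup B_s$.
\end{lem}

\begin{proof}
Let $m_j$ be the index of $B_j$. Counting elements proves the claim unless $s=2$ and $B$ has index two. In that case $B'=A\setminus B$ is a coset. Each $B_j\cap B'$ is empty or is a coset of index $m_j$ or $m_j/2$ in $B'$, so it is a proper subset of $B'$. Two proper cosets cover $B'$ only if both have index two. This would give $m_1=m_2=4$.
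\end{proof}

\begin{cor}\label{cor:subgroups}
Let $D,D_1,\dots,D_s$ be nontrivial subgroups of a finite abelian group $G$ such that $(|D_1|,\dots,|D_s|)$ is sparse. Then for each $\sigma\ne1$ in $G$ there is a character of $G$ that is nontrivial on $\sigma$ and on each of these subgroups.
\end{cor}

\begin{proof}
We may assume that $\sigma$ has prime order $\ell$. Fix a primitive $\ell$-th root of unity $\zeta$, and let $A$ be the coset of characters with $\chi(\sigma)=\zeta$. For a subgroup $D'$, the set of $\chi\in A$ trivial on $D'$ is empty if $\sigma\in D'$, and is a coset of index $|D'|$ in $A$ otherwise. Hence Lemma~\ref{lem:cover} applies.
\end{proof}

\begin{lem}\label{lem:half}
Let $A$ be a coset of a group $X_0$ of characters of $G$, and let $\sigma\in G$. If more than half of the elements of $A$ take the same value at $\sigma$, then every element of $X_0$ is trivial on $\sigma$.
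\end{lem}

\begin{proof}
The elements of $A$ with that value form a coset, whose index in $A$ must be one.
\end{proof}

\section{Admissible characters}\label{sec:adm}
The purpose of this section is to remove the elliptic functions from the problem.

\subsection{Notation}
Set $\mu=\cO^\times$, $w=|\mu|$ and $U=(\cO/\ff)^\times=\prod_{\fp\mid\ff}U_\fp$. We write $G=\Cl(\ff)$ and identify it with $\Gal(K_\ff/K)$ by the Artin map. There is an exact sequence
\[
\mu\to U\to G\to\Cl_K\to1,
\]
where $\Cl_K$ is the ideal class group. For a prime $\fp$, let $h_\fp$ be the order of its class in $\Cl_K$.

For $\fp\mid\ff$, let $D_\fp\subset G$ be the decomposition group. The inertia group at $\fp$ is the image of $U_\fp$, and the quotient of $G$ by it is $\Cl(\ff/\ff_\fp)$. The group $D_\fp$ is the inverse image of the subgroup of $\Cl(\ff/\ff_\fp)$ generated by the class of $\fp$.

\begin{defn}
A character of $G$ is \emph{admissible} if it is nontrivial on $D_\fp$ for every $\fp\mid\ff$. We let $\Sigma\subset G$ denote the subgroup of elements on which all admissible characters are trivial.
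\end{defn}

\begin{thm}\label{thm:char}
If $\ff$ is not exceptional, then $\Sigma=\{1\}$.
\end{thm}

We will often use two sufficient conditions for $\Sigma=\{1\}$.
\begin{itemize}
\item[(C1)] There are subgroups $D,D_1,\dots,D_s$ as in Corollary~\ref{cor:subgroups} such that each $D_\fp$ contains one of them.
\item[(C2)] The group $G$ is cyclic and each $D_\fp$ is nontrivial. (A faithful character is then admissible.)
\end{itemize}

\subsection{The limit formula}\label{sec:limit}
We use the following classical facts. One has $g_\ff(C)^{C'}=g_\ff(CC')$ for $C,C'\in G$. The quotients $g_\ff(C')/g_\ff(C)$ are units, and $g_\ff(C)$ is a unit if $N$ is not a prime power \cite[Ch.~11, \S1]{KL}. For a character $\chi$ of $G$, Kronecker's second limit formula reads
\begin{equation}\label{eq:limit}
\sum_{C\in G}\chi(C)\log|g_\ff(C)|=-6Nw_\ff\,L_\ff'(0,\chi)
\end{equation}
(see \cite{St}, \cite[Ch.~II, \S5]{dS}). Here $w_\ff$ is the number of elements of $\mu$ congruent to $1$ modulo $\ff$, and
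\[
L_\ff(s,\chi)=L(s,\chi)\prod_{\fp\mid\ff}\bigl(1-\chi(\fp)\Nm\fp^{-s}\bigr),
\]
where $L(s,\chi)$ is the primitive $L$-function and $\chi(\fp)=0$ if $\chi$ is ramified at $\fp$.

For $\chi\ne1$, the function $L(s,\chi)$ has a simple zero at $s=0$, by the functional equation and $L(1,\overline\chi)\ne0$. Hence, for $\chi\ne1$, the sum \eqref{eq:limit} is nonzero if and only if $\chi$ is admissible. For $\chi=1$ it vanishes when $\ff$ has at least two prime factors.

\begin{prop}\label{prop:criterion}
Let $K\subset L\subset K_\ff$, let $\varepsilon=\Nm_{K_\ff/L}\,g_\ff(C)$, and let $\sigma\in\Gal(L/K)$. Then $\sigma(\varepsilon)/\varepsilon$ is a root of unity if and only if $\chi(\sigma)=1$ for every admissible character $\chi$ that factors through $\Gal(L/K)$.
\end{prop}

\begin{proof}
Since $\sigma(\varepsilon)/\varepsilon$ is a unit, it is a root of unity if and only if the function $\lambda(\rho)=\log|\rho(\sigma(\varepsilon)/\varepsilon)|$ on $\Gal(L/K)$ is zero. For a character $\chi$ of $\Gal(L/K)$ we have
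\[
\sum_\rho\chi(\rho)\lambda(\rho)=(\overline\chi(\sigma)-1)\,\overline\chi(C)\sum_{C'\in G}\chi(C')\log|g_\ff(C')| .
\]
The right-hand side is nonzero exactly when $\chi(\sigma)\ne1$ and $\chi$ is admissible.
\end{proof}

\subsection{Three kinds of primes}\label{sec:kinds}
We call a prime $\fp\mid\ff$ \emph{idle} if $U_\fp$ is trivial, \emph{large} if $\mu\to U_\fp$ is injective but not surjective, and \emph{small} otherwise. Let $I$ be the set of idle primes. These are the primes of norm $2$ that divide $\ff$ exactly once, so $|I|\le2$.

The map $\mu\to U_\fp$ is injective unless $\ff_\fp$ divides $2$, or $w=6$ and $\ff_\fp=(\sqrt{-3})$. This gives the following list of the small primes.
\begin{itemize}
\item Suppose $w=2$. If $\ff_\fp$ has norm $3$ or is the square of a split prime above $2$, then $\mu\cong U_\fp$, and we call $\fp$ a \emph{sign prime}. The only other possibility is $\ff_\fp=(2)$. Then $\mu$ has trivial image in $U_\fp$, and we call $\fp$ \emph{neutral}. In this case $|U_\fp|$ is $2$ or $3$ according as $2$ is ramified or inert.
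\item Suppose $w=4$. Then either $\ff_\fp=(2)$ and $|U_\fp|=2$, or $\ff_\fp$ is one of $(1+i)^3$, $(2\pm i)$ and $\mu\cong U_\fp$.
\item Suppose $w=6$. Then either $\ff_\fp$ is $(\sqrt{-3})$ or $(2)$, and $U_\fp$ is the quotient of $\mu$ of order $2$ or $3$ respectively, or $\ff_\fp$ is one of $(3)$, $(2\pm\sqrt{-3})$ and $\mu\cong U_\fp$.
\end{itemize}
Let $k\le4$ be the number of sign primes, with $k=0$ if $w>2$.

Consider a product of some of the groups $U_\fp$. A character of it is \emph{full} if its component at each non-idle prime is nontrivial. When $w=2$, we call it \emph{even} or \emph{odd} according to its value at $-1$.

\begin{lem}\label{lem:full}
Let $u$ be an element of such a product on which all full characters are trivial. Then $R=\{\fp\mid u_\fp\ne1\}$ consists of an even number of primes, each with $|U_\fp|=2$. In particular $u=1$ if $w>2$.
\end{lem}

\begin{proof}
If $|U_\fp|\ge3$, we vary the component at $\fp$ and obtain $u_\fp=1$ from Lemma~\ref{lem:half}. A full character then takes the value $(-1)^{|R|}$ at $u$. For $w>2$ there is at most one prime with $|U_\fp|=2$.
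\end{proof}

\subsection{Fibers}
For a character $\eta$ of $U$ trivial on $\mu$, let $F(\eta)$ be the set of characters of $G$ that pull back to $\eta$. It is a coset of the character group of $\Cl_K$. Let $T(\eta)$ be the set of $\fp\mid\ff$ with $\eta_\fp=1$. For $\alpha\in\cO$ prime to the remaining prime factors of $\ff$, we set $\eta(\alpha)=\prod_{\fp\notin T(\eta)}\eta_\fp(\alpha)$.

\begin{lem}\label{lem:fiber}
For $\fp\in T(\eta)$, write $\fp^{h_\fp}=(\alpha_\fp)$. The proportion of non-admissible characters in $F(\eta)$ is at most $\sum1/h_\fp$, where $\fp$ runs over the elements of $T(\eta)$ with $\eta(\alpha_\fp)=1$.
\end{lem}

\begin{proof}
A character $\chi\in F(\eta)$ is trivial on $D_\fp$ if and only if $\fp\in T(\eta)$ and $\chi(\fp)=1$. For $\fp\in T(\eta)$, the value $\chi(\fp)$ is equidistributed among the $h_\fp$-th roots of $\eta(\alpha_\fp)$.
\end{proof}

Suppose that more than half of some fiber is admissible. Then Lemma~\ref{lem:half} shows that each $\sigma\in\Sigma$ is the image of some $u\in U$. Moreover $\eta(u)=1$ whenever $F(\eta)$ contains an admissible character.

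\section{Primes of small norm}\label{sec:small}
We determine when a prime of norm $2$ or $3$ has small order, first in the ideal class group and then in the ray class group attached to a large prime.

\subsection{Orders in the ideal class group}

\begin{lem}\label{lem:table}
\begin{enumerate}
\item Let $\fp$ be a prime of norm $2$, and write $\fp^{h_\fp}=(\alpha)$. If $2$ is ramified, then either $d\in\{-4,-8\}$ and $h_\fp=1$, or $h_\fp=2$ and $\alpha=\pm2$. If $2$ splits and $h_\fp\le4$, then up to sign and conjugation we are in one of the following cases.
\[
\begin{array}{c|c|c|c}
d&h_\fp&2\alpha&\text{the prime }3\\ \hline
-7&1&1+\sqrt{-7}&\text{inert}\\
-15&2&1+\sqrt{-15}&\text{ramified}\\
-23&3&3+\sqrt{-23}&\text{split}\\
-31&3&1+\sqrt{-31}&\text{inert}\\
-39&4&5+\sqrt{-39}&\text{ramified}\\
-55&4&3+\sqrt{-55}&\text{inert}
\end{array}
\]
\item Let $\fr$ be a prime of norm $3$. Then $h_\fr=1$ if and only if $d\in\{-3,-8,-11\}$. If $h_\fr=2$, then $3$ is ramified or $d\in\{-20,-35\}$.
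\end{enumerate}
\end{lem}

\begin{proof}
An element $(t+b\sqrt d)/2$ of norm $M$ satisfies $t^2+b^2|d|=4M$. The claims follow by solving this with $b\ne0$ for $M=2,4,8,16$ and $M=3,9$.
\end{proof}

For $w=2$, the principal primes of norm $2$ or $3$ thus occur only for $d=-7,-8,-11$, where the class number is one. Their generators $\varpi$, and the norms of $\varpi-1$ and $\varpi+1$, are as follows.
\begin{equation}\label{eq:principal}
\begin{array}{c|cccc}
\varpi&(1\pm\sqrt{-7})/2&\sqrt{-2}&1\pm\sqrt{-2}&(1\pm\sqrt{-11})/2\\ \hline
\text{norms}&2,\ 4&3,\ 3&2,\ 6&3,\ 5
\end{array}
\end{equation}
We also note that $\alpha-1$ and $\alpha+1$ have norms $4$ and $6$ for $d=-15$, and norms $6$ and $12$ for $d=-23$.

\subsection{Orders modulo a large prime}
Let $\fq$ be a large prime. For a prime $\fp\ne\fq$, let $m_\fp$ be the order of the class of $\fp$ in $\Cl(\ff_\fq)$. It is a multiple of $h_\fp$. Note that $\Nm\ff_\fq\ge5$.

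\begin{lem}\label{lem:mtwo}
Suppose $w=2$, and let $\fr\ne\fq$ have norm $2$ or $3$. If $d\ne-11$, then $m_\fr\ge2$. If $d=-11$, this holds for at least one of the two primes above $3$.
\end{lem}

\begin{proof}
If $m_\fr=1$, then $\fr=(\varpi)$ with $\varpi\equiv\pm1 \pmod{\ff_\fq}$. By \eqref{eq:principal} we have $d=-11$ and $\Nm\ff_\fq=5$. Since $\varpi+\overline\varpi=1$, the elements $\varpi$ and $\overline\varpi$ are not both congruent to $\pm1$.
\end{proof}

\begin{defn}
A large prime $\fq$ is a \emph{pivot} if the tuple $(m_\fp)_{\fp\in I}$ is sparse.
\end{defn}

If $I$ is empty, every large prime is a pivot.

\begin{lem}\label{lem:nonpivot}
Let $\fq$ be a large prime that is not a pivot. Then one of the following holds.
\begin{enumerate}
\item $I=\{\fp\}$ and $m_\fp=2$. Either $2$ is ramified and $\ff_\fq=(3)$, or $d=-7$ and $\ff_\fq=\overline\fp^{\,3}$.
\item $I=\{\fp,\overline\fp\}$ and $m_\fp=m_{\overline\fp}$. The triple $(d,\Nm\ff_\fq,m_\fp)$ is one of
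\[
(-7,7,3),\quad(-7,9,4),\quad(-15,5,4),\quad(-55,5,4).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $m_\fp\le2$ for some $\fp\in I$. Then a generator of $\fp^2$ is congruent to $1$ modulo $\ff_\fq$.

If $2$ is ramified, then $\ff_\fq$ divides $2-\zeta$ for some $\zeta\in\mu$. Since $\fq$ is large, this forces $\ff_\fq=(3)$, with $3$ not split. Then $d\ne-8$, and for $d=-4$ the element $1+i$ is not congruent to a unit modulo $3$. Hence $m_\fp=2$.

If $2$ splits, then $d=-15$ or $d=-7$. The first case is excluded by the norms of $\alpha\mp1$. In the second case $\alpha^2-1$ and $\alpha^2+1$ have norms $8$ and $2$. Hence $\ff_\fq=\overline\fp^{\,3}$, and $m_\fp=2$ by Lemma~\ref{lem:mtwo}. So we are in case (1).

Otherwise $I=\{\fp,\overline\fp\}$ and $m_\fp=m_{\overline\fp}=m\in\{3,4\}$. Write $\fp^m=(\beta)$ with $\beta\equiv1$ and $\overline\beta\equiv\pm1$ modulo $\ff_\fq$. The trace $t$ of $\beta$ is odd, and $2^{m+2}-t^2$ is $|d|$ times a nonzero square.

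If $\overline\beta\equiv-1$, then $\ff_\fq$ divides both $t$ and $2^m+1$. This gives $m=3$, $t=\pm3$, $d=-23$ and $\ff_\fq\mid3$. As $3$ splits, $\fq$ is not large, a contradiction.

Hence $\overline\beta\equiv1$. Then $\ff_\fq$ divides both $t-2$ and $2^m-1$, and $\Nm\ff_\fq$ divides $\Nm(\beta-1)=2^m+1-t$. For $m=3$ we get $t=-5$, $d=-7$ and $\Nm\ff_\fq=7$. For $m=4$ we get $t=5,-7,-1,7,-3$, with $\Nm(\beta-1)=12,24,18,10,20$ respectively. Since $\Nm\ff_\fq$ is odd and at least $5$, only the last three values remain. They give the last three triples in (2).
\end{proof}

\section{Moduli with a pivot}\label{sec:pivot}
In this section we prove Theorem~\ref{thm:char} under the assumption that $\ff$ has a pivot $\fq$. It follows from two statements.

\begin{prop}\label{prop:inj}
The map $\Sigma\to\Cl(\ff_\fq)$ is injective.
\end{prop}

\begin{prop}\label{prop:triv}
The map $\Sigma\to\Cl(\ff_\fq)$ is trivial.
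\end{prop}

\subsection{The cosets $X(\eta')$}
Set $v=|U_\fq|/w\ge2$ and $U'=\prod_{\fp\ne\fq}U_\fp$. Since $\mu$ injects into $U_\fq$, the map $U'\to G$ is injective with cokernel $\Cl(\ff_\fq)$. For a character $\eta'$ of $U'$, let $X(\eta')$ be the set of its extensions to $G$. It is a coset of the character group of $\Cl(\ff_\fq)$.

\begin{lem}\label{lem:coset}
For $\fp\mid\ff$, let $B_\fp\subset X(\eta')$ be the set of characters trivial on $D_\fp$.
\begin{enumerate}
\item For $\fp\ne\fq$, the set $B_\fp$ is empty or a coset of index $m_\fp$. It is empty if $\eta'_\fp\ne1$.
\item The set $B_\fq$ is empty or a coset of index $vh_\fq$. It is empty if $\eta'$ is nontrivial on $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
If $B_\fp$ is nonempty, its index is the order of the image of $D_\fp$ in $\Cl(\ff_\fq)$. This gives the indices. A character of $G$ is trivial on $\mu$, so it is ramified at $\fq$ when its restriction $\eta'$ is nontrivial on $\mu$.
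\end{proof}

\subsection{Proof of Proposition~\ref{prop:inj}}
An element of the kernel is an element $u\in U'$. We have $\eta'(u)=1$ whenever $X(\eta')$ contains an admissible character.

Let $\eta'$ be full. The non-admissible characters in $X(\eta')$ lie in $B_\fq$ or in some $B_\fp$ with $\fp\in I$. By Lemma~\ref{lem:cover} these sets do not cover $X(\eta')$. Hence Lemma~\ref{lem:full} applies to $u$. Let $R$ be as in that lemma, and assume $R\ne\emptyset$. Then $w=2$ and $|R|\ge2$.

For $\fr\in R$, call $\eta'$ \emph{deficient at $\fr$} if it is trivial at $\fr$ and nontrivial at all other non-idle primes different from $\fq$. Such a character satisfies $\eta'(u)=-1$. To reach a contradiction, it suffices to find one for which $X(\eta')$ contains an admissible character.

Suppose that for some $\fr\in R$ there is an odd $\eta'$ deficient at $\fr$. If $d=-11$, then $R$ consists of the two sign primes above $3$, and such an $\eta'$ exists for both. So by Lemma~\ref{lem:mtwo} we may assume $m_\fr\ge2$. The non-admissible characters in $X(\eta')$ lie in $B_\fr$ or in some $B_\fp$ with $\fp\in I$. Lemma~\ref{lem:cover} then gives an admissible one.

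Suppose now that all deficient characters are even. A large prime has nontrivial characters of both parities, so $\fq$ is the only large prime. There is at most one neutral prime, so $R$ contains a sign prime, and hence $k$ is odd. It follows that $R$ contains no neutral prime, and therefore $k=3$.

Then $2$ splits and $3$ is not inert. By Lemma~\ref{lem:table} no sign prime is principal. Moreover $|I|\le1$, and if $I=\{\fp\}$, then $3$ splits and $h_\fp\ge3$. Take $\fr\in R$ and $\eta'$ deficient at $\fr$. Extend $\eta'$ to a character $\eta$ of $U$ by a nontrivial even character of $U_\fq$. Then $T(\eta)=I\cup\{\fr\}$. By Lemma~\ref{lem:fiber}, the proportion of non-admissible characters in $F(\eta)\subset X(\eta')$ is at most $1/2+1/3<1$. This is the desired contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:triv}}
Let $\sigma\in\Sigma$, and let $\overline\sigma$ be its image in $\Cl(\ff_\fq)$.

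\subsubsection{}
Suppose that some full $\eta'$ is nontrivial on $\mu$. If $\overline\sigma\ne1$, the characters in $X(\eta')$ trivial on $\sigma$ form a proper coset or the empty set. Together with the sets $B_\fp$, $\fp\in I$, they cover $X(\eta')$. This contradicts Lemma~\ref{lem:cover}.

From now on we assume that all full $\eta'$ are trivial on $\mu$. By Lemma~\ref{lem:full}, applied to the images of the elements of $\mu$ in $U'$, the prime $\fq$ is the only large prime and $k$ is even. When $w>2$, it is even the only non-idle prime.

\subsubsection{}
Suppose $k=0$. If $\fq$ is the only non-idle prime, then $G=\Cl(\ff_\fq)$ and $|D_\fp|=m_\fp$ for $\fp\in I$. Thus (C1) holds with $D=D_\fq$.

Otherwise $\ff=2\ff_\fq$ and the prime $\fr$ above $2$ is neutral. Then $|D_\fr|=|U_\fr|\,m_\fr\ge3$ by Lemma~\ref{lem:mtwo}, and (C1) holds again.

In the rest of the proof we have $w=2$ and $k\in\{2,4\}$.

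\subsubsection{}
Suppose $\sum_{\fp\in I}1/h_\fp<1/2$. There is a full even character $\eta$ of $U$. By Lemma~\ref{lem:fiber}, more than half of $F(\eta)$ is admissible for every such $\eta$. Hence $\sigma$ is the image of some $u\in U$, and we need to show $u_\fq=\pm1$.

If $v\ge3$, we let $\eta_\fq$ run over the $v-1$ nontrivial even characters of $U_\fq$, keeping the other components fixed. Lemma~\ref{lem:half} gives $u_\fq=\pm1$.

Let $v=2$. Then $\ff_\fq$ has norm $5$ or is the cube of a prime of norm $2$. Choose a sign prime $\fr$. Consider the two characters $\eta$ that are trivial at $\fr$, have fixed nontrivial components at the other small primes, and are odd at $\fq$. Both are even, and their quotient is the nontrivial even character of $U_\fq$. So it suffices to choose $\fr$ such that both fibers contain an admissible character. By Lemma~\ref{lem:fiber} any non-principal $\fr$ will do.

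Suppose that all sign primes are principal, so that $d\in\{-7,-8,-11\}$. The prime $5$ is inert for $d=-7$ and $d=-8$. For $d=-7$ the sign primes are the two primes above $2$, so no $\fq$ with $v=2$ exists. In the other two cases $I=\emptyset$, and $U_\fq$ is cyclic of order $4$, generated by a generator $\varpi$ of a sign prime:
\begin{itemize}
\item For $d=-8$ we have $\ff_\fq=(2\sqrt{-2})$, and $\varpi=1+\sqrt{-2}$ satisfies $\varpi^2\equiv-1$.
\item For $d=-11$ we have $\Nm\ff_\fq=5$. The product of the elements $(1\pm\sqrt{-11})/2$ is $3$, so one of them is a non-square modulo $\fq$.
\end{itemize}
Take $\fr=(\varpi)$. Then $\eta_\fq(\varpi)=\pm i$, while the other components of $\eta$ have order dividing $6$. Hence $\eta(\varpi)\ne1$, and both fibers consist of admissible characters.

\subsubsection{}
Finally suppose $\sum_{\fp\in I}1/h_\fp\ge1/2$. Since $k\ge2$, Lemma~\ref{lem:table} leaves three possibilities:
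\begin{enumerate}
\item[(a)] $|I|=1$, $2$ is ramified, and $3$ splits;
\item[(b)] $|I|=1$ and $d=-15$;
\item[(c)] $|I|=2$ and $d=-23$.
\end{enumerate}
In each of them $k=2$, and every prime above $6$ is idle or a sign prime. In particular $\fq\nmid6$.

Assume $\Nm\ff_\fq>5$. We claim that
\begin{equation}\label{eq:density}
\sum_{\fp\in I}\frac1{m_\fp}+\frac1{vh_\fq}<\frac12 .
\end{equation}
In (a) and (b) we have $m_\fp\ge4$. Indeed $m_\fp\ge3$, and $m_\fp$ is even unless $d=-8$, where $(\sqrt{-2})^3\pm1$ has norm $9$. Also $v\ge5$ unless $\Nm\ff_\fq=7$. In that case $v=3$ and $h_\fq\ge2$, since elements of norm $7$ exist only for $d=-3,-7,-19,-24$. So the left-hand side is at most $1/4+1/5$.

In (c) we have $m_\fp\ge6$ for both idle primes, by the norms of $\alpha\mp1$. The primes $5$, $7$, $11$ are inert, and the primes above $13$ are not principal. Hence $vh_\fq\ge8$, and the left-hand side is at most $1/3+1/8$. This proves \eqref{eq:density}.

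By Lemma~\ref{lem:coset}, more than half of $X(\eta')$ is admissible for full $\eta'$. Lemma~\ref{lem:half} gives $\overline\sigma=1$.

Assume $\Nm\ff_\fq=5$. Then $d\ne-8,-23$, so $I=\{\fp\}$ and $h_\fp=2$. We have $\fp^2=(\alpha)$ with $\alpha=2$ or $\alpha=(1\pm\sqrt{-15})/2$, and in either case $\alpha$ generates $U_\fq$. Let $\fr$ be a sign prime of norm $3$. Let $\eta'$ be trivial at $\fr$ and nontrivial at the other sign prime.

Every $\chi\in X(\eta')$ has a component of order $4$ at $\fq$. Hence $\chi(\fp)^2=\pm i$, and the non-admissible characters in $X(\eta')$ all lie in $B_\fr$. If $\fr^2$ is principal, then by Lemma~\ref{lem:table} either $d=-15$ and $\fr^2=(3)$, or $d=-20$ and $\fr^2=(2\pm\sqrt{-5})$. These generators are not congruent to $\pm1$ modulo $\fq$. Therefore $m_\fr\ge3$, more than half of $X(\eta')$ is admissible, and $\overline\sigma=1$. \qed

\section{Moduli without a pivot}\label{sec:nopivot}
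We now assume that $\ff$ has no pivot, and finish the proof of Theorem~\ref{thm:char}. The exceptional moduli appear in Section~\ref{sec:exc}.

\subsection{The case $w=6$}
Here $I=\emptyset$, so all primes dividing $\ff$ are small. If none of them satisfies $\mu\cong U_\fp$, then $\ff\mid2\sqrt{-3}$ and $G$ is trivial. Otherwise choose $\fq$ with $\mu\cong U_\fq$. Then $G\cong U'=\prod_{\fp\ne\fq}U_\fp$, and we may assume that this group is nontrivial. A full character of $U'$ is admissible if it is nontrivial on $\mu$.

Let $u\in\Sigma\subset U'$. Suppose that there is a second prime $\fr$ with $\mu\cong U_\fr$. For any nontrivial components at the primes other than $\fq$ and $\fr$, at least four of the six characters of $U_\fr$ give an admissible character. Hence $u_\fr=1$ by Lemma~\ref{lem:half}, and all full characters are trivial on $u$. If there is no such $\fr$, then every full character of $U'$ is nontrivial on $\mu$. In both cases Lemma~\ref{lem:full} gives $u=1$.

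\subsection{The case $w=4$}
By Lemma~\ref{lem:nonpivot} we have $\ff=\fc\fm$, where $\fm\mid5$ and $\fc$ is either $(1+i)^e$ with $0\le e\le3$, or $3(1+i)$. Note that $1+i$ generates $(\cO/3)^\times$ and is not congruent to a unit modulo $5$.

If $\fm\ne(5)$, then $G$ is a quotient of the cyclic group $(\cO/\fc)^\times$. It is trivial if $\fc\mid(1+i)$, and also if $\fm=\cO$ and $3\nmid\fc$. In the other cases the inertia groups at the non-idle primes are nontrivial, and so is the class of $1+i$ when that prime is idle. Thus (C2) holds. It also holds when $\fm=(5)$ and $\fc\mid(1+i)$, where $G=\Cl(5)$ is cyclic of order $4$.

Let $\fm=(5)$, and let $\fc$ be $(2)$, $(1+i)^3$ or $3(1+i)$. Identify the character groups of $\mu$ and of $(\cO/(2\pm i))^\times$ with $\Z/4\Z$. The characters of $G$ are then the triples $(x,y,z)$ with $y,z\in\Z/4\Z$ and $x+y+z\equiv0\pmod4$. Here $x$ lies in $2\Z/4\Z$, $\Z/4\Z$ or $\Z/8\Z$ respectively.

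In the first case $(2,1,1)$ and $(0,1,3)$ are admissible, the latter because it is a faithful character of $\Cl(5)$. In the other two cases $(1,1,2)$ and $(1,2,1)$ are admissible; for $\fc=3(1+i)$ their values at $1+i$ have order $8$. In each case the two characters generate the character group of $G$. Hence $\Sigma=\{1\}$.

\subsection{The case $w=2$ with a large prime}
All large primes are as in Lemma~\ref{lem:nonpivot}. Taking into account the possible small primes, we obtain the following list.
\begin{itemize}
\item The prime $2$ is ramified and $\ff=3\fp$, with $3$ not split. Then $|D_\fq|\ge3$ and $|D_\fp|=2$, so (C1) holds.
\item We have $d=-7$, and $\ff$ is one of $\fp\overline\fp^{\,3}$, $(2\sqrt{-7})$, $(6)$, $(6\sqrt{-7})$. Then $G$ is cyclic of order $2$, $3$, $4$, $24$ respectively, and (C2) holds.
\item We have $d=-15$, and $\ff$ is $2\fq$ or $(2\sqrt{-15})$, where $\Nm\fq=5$. The class of $\fp$ generates $\Cl_K$, and $\alpha$ generates $U/\mu$. So $G$ is cyclic, and (C2) holds.
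\item We have $d=-55$ and $\ff=2\fq$, where $\Nm\fq=5$. The classes of $\fp$ and $\overline\fp$ in $G$ have order $4$, and their product has order $2$. Hence they have the same square, which generates a nontrivial subgroup $D\subset D_\fp\cap D_{\overline\fp}$. Since $h_\fq=2$, we have $|D_\fq|=4$, and (C1) holds.
\end{itemize}

\subsection{The case $w=2$ without a large prime}
We distinguish cases by the number $k$ of sign primes.

\subsubsection{}\label{sec:exc}
Suppose that $k\le1$ and that there is no neutral prime. Then $G=\Cl_K$, and we may assume that it is nontrivial. Each $D_\fp$ is generated by the class of $\fp$. It is nontrivial and depends only on whether $\fp$ has norm $2$ or $3$.

So (C1) holds unless both norms occur and give two distinct subgroups of order $2$. In that case Lemma~\ref{lem:table} shows that $2$ and $3$ are both ramified, since the class number is two for $d=-15,-20$ and $2$ is inert for $d=-35$. The prime above $2$ is then idle. Hence $\ff^2=(6)$ and $\ff$ is not principal, that is, $\ff$ is exceptional.

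\subsubsection{}
Suppose that $k\le1$ and that there is a neutral prime $\fp$. Then $G=\Cl(2)$. If there is a sign prime, it has norm $3$, and its class in $G$ is nontrivial by \eqref{eq:principal}. For $d=-8$ we have $|G|=|D_\fp|=2$, and (C2) holds. Otherwise $|D_\fp|=|U_\fp|\,h_\fp\ge3$, and (C1) holds.

\subsubsection{}
Suppose $k=2$. The two sign primes have the same inertia group $D$, of order $2$. If $\ff$ has no other prime factor, then (C1) holds.

If there is a neutral prime $\fp$, then $\ff=(6)$. The order of $D_\fp$ is $|U_\fp|$ times the order of $\fp$ in $\Cl(3)$. This is at least $3$, since $\sqrt{-2}\not\equiv\pm1\pmod3$. So (C1) holds.

If $I=\{\fp\}$ and $2$ is ramified, then $\ff=3\fp$ with $3$ split, and $D_\fp$ is nontrivial for the same reason. For $d=-8$ we have $|G|=2$, and (C2) holds. Otherwise the sign primes $\fr$ and $\overline\fr$ have the same decomposition group, of order $2h_\fr\ge4$, and (C1) holds.

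If $I\ne\emptyset$ and $2$ splits, we claim that $(|D_\fp|)_{\fp\in I}$ is sparse, which gives (C1). Here $3$ is not inert, and it splits if $|I|=2$. As $|D_\fp|$ is a multiple of $h_\fp$, Lemma~\ref{lem:table} proves the claim except in two cases.
\begin{itemize}
\item Let $|I|=1$ and $d=-15$. Then $\ff/\fp$ has norm $12$, so it does not divide $\alpha\mp1$. Hence $|D_\fp|=4$.
\item Let $|I|=2$ and $d=-23$. Then $\ff=(6)$, and $\alpha\not\equiv\pm1\pmod3$ because $\Nm\alpha=8$. Hence both orders are $6$.
\end{itemize}

\subsubsection{}
Suppose $k\ge3$. Then $2$ splits and $3$ is not inert. No prime dividing $\ff$ is principal, and $h_\fp\ge3$ for $\fp\mid2$ unless $d=-15$. By the remark after Lemma~\ref{lem:fiber}, it suffices to check two things: more than half of some fiber is admissible, and the characters $\eta$ whose fibers contain an admissible character generate the character group of $U/\mu$.

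Let $k=4$, so that $\ff=(12)$ and $3$ splits. The fiber of the full character is entirely admissible. Fix $\fp\mid2$. For each of the three even characters $\eta$ such that $T(\eta)$ consists of $\fp$ and one more prime, the proportion of non-admissible characters in $F(\eta)$ is at most $1/3+1/2$. These three characters and the full one generate the character group of $U/\mu$.

Let $k=3$. Then $|I|\le1$, and $3$ splits if $I\ne\emptyset$. Each nontrivial even $\eta$ is trivial at exactly one sign prime. So the proportion of non-admissible characters in its fiber is at most $1/2+1/3$.

Now take $\eta\ne1$ trivial at a sign prime $\fp$ above $2$. Then $T(\eta)$ consists of primes above $2$, and the proportion is at most $|T(\eta)|/h_\fp$. This is less than $1/2$, except when $d=-15$, or when $d=-23$ and $I\ne\emptyset$.
\begin{itemize}
\item For $d=-15$, the generator $\alpha=(1\pm\sqrt{-15})/2$ of $\fp^2$ is congruent to $1$ modulo $\overline\fp^{\,2}=(1-\alpha)$, and to $-1$ modulo the prime above $3$. Hence $\eta(\alpha)=-1$.
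\item For $d=-23$ and $I\ne\emptyset$, the character $\eta$ is the Legendre symbol modulo $3$ of the norm. Hence $\eta(\alpha)=\eta(\overline\alpha)=-1$.
\end{itemize}
In both cases $F(\eta)$ is entirely admissible by Lemma~\ref{lem:fiber}.

All non-exceptional moduli have now been treated, and Theorem~\ref{thm:char} is proved. \qed

\section{Applications to class fields}\label{sec:appl}

\subsection{Proof of Theorem~\ref{thm:main}}
If $\sigma\in G$ fixes $g_\ff(C)^n$, then $\sigma(g_\ff(C))/g_\ff(C)$ is a root of unity. By Proposition~\ref{prop:criterion} with $L=K_\ff$, we have $\sigma\in\Sigma$. Thus statement (1) follows from Theorem~\ref{thm:char}.

Let $\ff=\fp\fr$ be exceptional, with $\fp^2=(2)$ and $\fr^2=(3)$. Then $G=\Cl_K$, and the classes of $\fp$ and $\fr$ are distinct elements of order $2$. The admissible characters are those with $\chi(\fp)=\chi(\fr)=-1$. Hence $\Sigma=\{1,[\ff]\}$. It remains to show that $[\ff]$ fixes $g_\ff(C)$.

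Set $\Lambda=\ff\fc^{-1}$ for an integral ideal $\fc\in C$ prime to $\ff$. The class of $1$ generates the cyclic group $\ff^{-1}\Lambda/\Lambda$ of order $N=6$. So we can choose the basis $\omega_1,\omega_2$ of $\Lambda$ such that $\omega_2/6\equiv1\pmod\Lambda$. Then $\Z\omega_1+\Z\omega_2/e$ equals $\fp^{-1}\Lambda$, $\fr^{-1}\Lambda$, $\ff^{-1}\Lambda$ for $e=2,3,6$ respectively.

The $12N$-th power of a Siegel function of level $N$ depends only on the index modulo $\Z^2$ \cite[Ch.~2, \S1]{KL}. Hence $g_\ff(C)=g_{(0,1/6)}(\tau)^{72}$ with $\tau=\omega_1/\omega_2$. The product expansion gives
\[
g_{(0,1/6)}(\tau)=i\,q^{1/12}\prod_{j\ge1}(1-q^j+q^{2j})
=i\,q^{1/12}\prod_{j\ge1}\frac{(1-q^j)(1-q^{6j})}{(1-q^{2j})(1-q^{3j})}.
\]
Let $\Delta(\Lambda)=(2\pi/\omega_2)^{12}q\prod_j(1-q^j)^{24}$ be the discriminant, regarded as a function of lattices. We obtain
\[
g_\ff(C)=E(\Lambda)^3,\qquad
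E(\Lambda)=\frac{\Delta(\Lambda)\,\Delta(\ff^{-1}\Lambda)}{\Delta(\fp^{-1}\Lambda)\,\Delta(\fr^{-1}\Lambda)} .
\]
Since $\Delta$ is homogeneous of degree $-12$, the value $E(\Lambda)$ depends only on the ideal class of $\Lambda$, and
\[
E(\ff^{-1}\Lambda)=\frac{\Delta(\ff^{-1}\Lambda)\,\Delta(\frac16\Lambda)}{\Delta(\frac12\fr^{-1}\Lambda)\,\Delta(\frac13\fp^{-1}\Lambda)}=E(\Lambda).
\]
Therefore $g_\ff(C[\ff])=g_\ff(C)$, and statement (2) follows. \qed

\subsection{Proof of Theorem~\ref{thm:norm}}
Choose prime numbers $a\equiv1\pmod4$, $b\equiv1\pmod{4a}$ and $c\equiv1\pmod{4ab}$, none of which divides $d$. By quadratic reciprocity each of them is a square modulo each of the other two. Set $L=K(\sqrt{ab},\sqrt{ac})$. Dirichlet's theorem gives infinitely many such fields.

Suppose $L\subset K_\ff$, and set $\varepsilon=\Nm_{K_\ff/L}\,g_\ff(C)$. Every prime of $K$ above $abc$ ramifies in $L$, so it divides $\ff$. In particular $\varepsilon$ is a unit.

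The primes above $a$ split in $K(\sqrt{bc})$, and similarly for $b$ and $c$. Hence no character of $\Gal(L/K)$ is admissible. The sum \eqref{eq:limit} therefore vanishes for all of these characters, including the trivial one. It follows that all conjugates of $\varepsilon$ have absolute value $1$, so $\varepsilon$ is a root of unity.

Since $\Gal(L/\Q)$ has exponent two, we have $\varepsilon^{24}=1$. Thus $K(\varepsilon)/K$ is unramified outside $6$. On the other hand, each nontrivial subextension of $L/K$ is ramified at a prime above $abc$. We conclude that $\varepsilon\in K$. \qed

\end{document}
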